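\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\zed}{\mathbb{Z}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\PB}{\mathit{PB}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Presenting the Pure Braid Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite real reflection group, $W$, we show that the pure braid group is generated by the squares of the dual generators, subject only to the relations which equate those orderings of the squares whose product is the full twist. This was conjectured by N.~Williams. We deduce it from a presentation, with one generator for each reflection, of the pure Artin group of an arbitrary Coxeter group. We also prove that each of these orderings shells the non-crossing partition lattice, and that the conjectured converse fails in types $D_n$, $E_6$, $E_7$ and $E_8$.
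\end{abstract}
\maketitle

\section{Introduction}
\label{intro}
The Artin group, $B(W)$, of a finite real reflection group, $W$, has two uniform presentations. The standard one is read from the permutahedron (\cite{Salv94}). The dual one, which has a generator $\delta_t$ for each reflection $t$, is read from the non-crossing partition lattice (\cite{Bessis}, \cite{BWKayPie}). Brady, Delucchi and Watt \cite{BDW} and Defant, Sherman-Bennett and Williams \cite{DSBW} have connected the two by triangulating the permutahedron.

\vskip .2cm
In \cite{DSBW} the triangulation is offered as a step towards an equally simple presentation of the pure braid group, $\PB(W)$. The classical presentations of $\PB(W)$ in types $A$ and $B$ (\cite{Artin}, \cite{Cohen}, \cite{DigneGomi}) have several families of relations and are special to those types, and a published presentation in type $D$ turned out to be incorrect (see \cite{FalkRandell}). Williams conjectured (\cite[Conjecture 1.2]{DSBW}) that, for every finite $W$,
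\[\PB(W)=\langle\, \delta_t^2 \mid \text{all shortest words in the $\delta_t^2$ for the full twist are equal}\,\rangle ,\]
and he proved this in types $A$, $B$, $H_3$ and $I_2(m)$. It is further conjectured in \cite{DSBW} that these words correspond to the orderings of the reflections which give EL-shellings of the non-crossing partition lattice.

\vskip .2cm
We prove the first conjecture, by an argument which does not use the classification (Theorem~\ref{williams}). The relations needed are explicit: for each $w\in W$, take one standard word for the full twist and move the inversions of $w$ to the front. They come from a presentation of the pure Artin group of any Coxeter group, finite or infinite, on a minimal generating set (Theorem~\ref{general}). We then settle the second conjecture. Every shortest word for the full twist gives an EL-shelling (Theorem~\ref{shelling}), but in types $D_n$, $E_6$, $E_7$ and $E_8$ there are EL-shellings which do not arise in this way (Theorem~\ref{converse}).

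\vskip .2cm
The closest earlier work is that of Yoshinaga \cite{Yoshinaga}. For a complexified real line arrangement, he gives a minimal presentation of the fundamental group whose relations, indexed by chambers, reorder the product of the generators in just this way. For finite $W$, and for reflection orders which can be realised by a straight line, Theorem~\ref{riffle} below is essentially his result. Its bearing on Williams's conjecture appears not to have been noticed. Our proof is different: it needs no realisability and it applies to infinite Coxeter groups. Other presentations with more generators, or with conjugating elements read from a picture, are due to Randell \cite{Randell}, Salvetti \cite{Salvetti87}, Digne and Gomi \cite{DigneGomi} and Digne \cite{Digne}. The lifts used in section~\ref{products} are Dyer's (see \cite{DigneGobet}). Defant and Williams study generators of $\PB(W)$ attached to galleries in \cite{Pop}, and relate the full twist to non-crossing combinatorics in \cite{DW}. We do not minimise the number of relations, and we do not obtain a complete combinatorial description of the words for the full twist (see Remark~\ref{open}).

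\vskip .2cm
The paper is organised as follows. Section~\ref{background} recalls what we need about reflection orders, Artin groups and non-crossing partitions. In section~\ref{products} we attach a pure braid to each reflection and compute the ordered product of these braids over an inversion set. Section~\ref{presentation} gives the presentation for an arbitrary Coxeter group, and section~\ref{twist} turns it into a statement about the full twist. Section~\ref{examples} works out the small cases. The comparison with shellings is made in section~\ref{shellings}.

\section{Background}
\label{background}
\subsection{Polygons and reflection orders}
\label{polygons}
Let $(W,S)$ be a Coxeter system with $S$ finite, with length function $l_S$ and with set of reflections $T$. The facts in this subsection can be found in \cite{BjBr} and \cite{Hum90}. The inversion set of $w\in W$ is
\[N(w)=\{t\in T\mid l_S(tw)<l_S(w)\}.\]
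We say that the edge of the Cayley graph from $w$ to $ws$ \emph{crosses} the reflection $wsw^{-1}$, and that it is \emph{ascending} if $l_S(ws)>l_S(w)$. In that case $N(ws)=N(w)\sqcup\{wsw^{-1}\}$. A shortest path from $v$ to $w$ crosses precisely those reflections which lie in exactly one of $N(v)$ and $N(w)$.

A \emph{polygon} is a coset $Q=u\langle s,s'\rangle$, where $s,s'\in S$ are distinct and $ss'$ has finite order $m$. For finite $W$ the polygons are the $2$-faces of the permutahedron. Filling in the polygons makes the Cayley graph simply connected. We always denote by $u$ the shortest element of $Q$, by $\hat u$ the longest, and by $v^*$ the vertex of $Q$ opposite to $v$. The two ascending paths from $u$ to $\hat u$ cross the same $m$ reflections, one in an order $a_1,\dots,a_m$ and the other in the reverse order. Put $T_Q=\{a_1,\dots,a_m\}$. For $v\in Q$ we have
\begin{equation}\label{E-polygon}
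N(v)=N(u)\sqcup I(v)\quad\text{and}\quad I(v^*)=T_Q\setminus I(v),
\end{equation}
where $I(v)$ runs through the initial and final segments of $a_1,\dots,a_m$ as $v$ runs through $Q$.

We call a total order $\prec$ on $T$ a \emph{reflection order} if it restricts, on each $T_Q$, to $a_1\prec\dots\prec a_m$ or to the reverse. Every Coxeter system has one (\cite{Dyer}).

Suppose that $W$ is finite, with longest element $w_0$. Then $N(ww_0)=T\setminus N(w)$. Each reduced word for $w_0$ gives a reflection order, namely the order in which the corresponding path crosses the reflections. The sets $T_Q$ are the sets of reflections of the rank two parabolic subgroups, and the positive roots of $a_1,\dots,a_m$ lie in a plane, in angular order. In particular, every $N(w)$ meets $T_Q$ in an initial or a final segment.

\subsection{Artin groups}
The Artin group, $B(W)$, has generators $\sigma_s$, for $s\in S$, and a braid relation of length $m$ for each pair $s\neq s'$ whose product has finite order $m$. The pure Artin group, $\PB(W)$, is the kernel of the natural map $B(W)\to W$. If $w=r_1\cdots r_k$ is a reduced word in $S$, then $\sigma(w)=\sigma_{r_1}\cdots\sigma_{r_k}$ depends only on $w$. We define
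\[q(w)=\sigma(w)\,\sigma(w^{-1})\in \PB(W).\]
For an ascending edge from $w$ to $ws$ we have
\begin{equation}\label{E-edge}
q(ws)\,q(w)^{-1}=\sigma(w)\,\sigma_s^2\,\sigma(w)^{-1}.
\end{equation}
When $W$ is finite we write $\Delta=\sigma(w_0)$. The \emph{full twist}, $\Delta^2=q(w_0)$, is central in $B(W)$ (\cite{BrieskornSaito}).

\subsection{Non-crossing partitions and dual generators}
\label{ncp}
Now let $W$ be finite, of rank $n$, and let $c=s_1\cdots s_n$ be the product of the elements of $S$ in some order. Write $\sigma_i$ for $\sigma_{s_i}$. Let $l_T$ be the length function with respect to $T$, and write $y\le_T z$ if $l_T(y)+l_T(y^{-1}z)=l_T(z)$. The non-crossing partition lattice is $L=\{z\in W\mid z\le_T c\}$. By an \emph{$L$-word} for $z\in L$ we mean an expression of $z$ as a product of $l_T(z)$ reflections. The roots of the letters of an $L$-word are linearly independent, and any subword of an $L$-word is an $L$-word.

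A \emph{Hurwitz move} replaces two consecutive entries $g,g'$ of a tuple of group elements by $gg'g^{-1},g$. The \emph{dual generators} for $c$ are the entries of the tuples which can be reached from $(\sigma_1,\dots,\sigma_n)$ by Hurwitz moves and their inverses. By \cite{Bessis} they map bijectively onto $T$, and they are the generators of the dual presentation of $B(W)$. We denote the one which maps to $t$ by $\delta_t$.

\begin{lemma}\label{transport}
If $c$ and $c'$ are obtained from two orderings of $S$, then some inner automorphism of $B(W)$ takes $\sigma(c)$ to $\sigma(c')$ and takes the dual generators for $c$ to those for $c'$.
\end{lemma}
\begin{proof}
The Coxeter diagram is a forest, so one ordering can be changed into the other by swapping adjacent commuting generators and by moving the first generator to the end (\cite[\S 3.16]{Hum90}). A swap is a Hurwitz move. Hurwitz moves also take $(\sigma_1,\dots,\sigma_n)$ to $(\sigma_1\sigma_2\sigma_1^{-1},\dots,\sigma_1\sigma_n\sigma_1^{-1},\sigma_1)$, which is conjugate to $(\sigma_2,\dots,\sigma_n,\sigma_1)$.
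\end{proof}

Such an automorphism preserves $\PB(W)$, fixes $\Delta^2$ and induces an isomorphism of the two lattices. We may therefore choose $c$ as we please. Suppose that $W$ is irreducible and, as in \cite{BDW}, order the simple roots $\alpha_1,\dots,\alpha_n$ so that $\{\alpha_1,\dots,\alpha_k\}$ and $\{\alpha_{k+1},\dots,\alpha_n\}$ are orthogonal sets for some $k$. We then call $c$ \emph{bipartite}. Read the indices of $s_i$, $\sigma_i$ and $\alpha_i$ modulo $n$, and put
\[\rho_i=s_1\cdots s_{i-1}\alpha_i .\]
Let $t_i$ be the reflection with root $\rho_i$. By \cite{Steinberg}, the roots $\rho_1,\dots,\rho_{|T|}$ are the positive roots. Thus $s_1\cdots s_{|T|}$ is a reduced word for $w_0$ and $t_1\prec\dots\prec t_{|T|}$ is a reflection order, which we call the \emph{Steinberg order}.

\begin{lemma}\label{atoms}
If $c$ is bipartite and $1\le i\le |T|$, then
\[\delta_{t_i}=(\sigma_1\cdots\sigma_{i-1})\,\sigma_i\,(\sigma_1\cdots\sigma_{i-1})^{-1}.\]
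\end{lemma}
\begin{proof}
The right hand side maps to $t_i$, so it is enough to show that it is a dual generator. For $i\le n$, this follows on moving $\sigma_i$ to the front of $(\sigma_1,\dots,\sigma_n)$. Increasing $i$ by $n$ conjugates the right hand side by $\sigma(c)$. This conjugation preserves the set of dual generators, because moving the last entry of a tuple to the front $n$ times conjugates the whole tuple by its product.
\end{proof}

We will use three further facts when $c$ is bipartite.
\begin{itemize}
\item[(L1)] If $z\in L$ and $l_T(z)=2$, then the reflections below $z$ are the reflections $a_1\prec\dots\prec a_m$ of a rank two parabolic subgroup, and the $L$-words for $z$ are $a_1a_m,\ a_2a_1,\ a_3a_2,\ \dots,\ a_ma_{m-1}$ (\cite[Theorem 5.4]{Lattices}).
\item[(L2)] Each $z\in L$ has exactly one $L$-word which is increasing in the Steinberg order (\cite{ABW}).
\item[(L3)] If $J\subseteq S$ and $c_J$ is the subword of $c$ on the letters in $J$, then $L\cap\langle J\rangle=\{z\mid z\le_T c_J\}$. This holds because $L$ is ordered by inclusion of moved spaces (\cite{BWKayPie}).
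\end{itemize}

\section{Ordered products}
\label{products}
In this section and the next, $(W,S)$ is any Coxeter system and $\prec$ is a fixed reflection order. A subset $A\subseteq T$ is an \emph{initial section} if $r\prec t$ and $t\in A$ imply $r\in A$. The first lemma is due to Dyer; we include the short proof.

\begin{lemma}\label{mikado}
For each initial section $A$ there is a unique map $W\to B(W)$, written $w\mapsto w_A$, such that $e_A=1$ and such that, for each ascending edge from $w$ to $ws$,
\[(ws)_A=\begin{cases} w_A\,\sigma_s & \text{if } wsw^{-1}\in A,\\ w_A\,\sigma_s^{-1} & \text{if } wsw^{-1}\notin A.\end{cases}\]
The element $w_A$ depends only on $w$ and on $A\cap N(w)$.
\end{lemma}
\begin{proof}
Orient an edge of the Cayley graph in the ascending direction if it crosses an element of $A$, and in the descending direction otherwise. Label an edge of type $s$ by $\sigma_s$. We must show that every closed path reads the identity, and it suffices to check this on a polygon $Q$. Since $T_Q\setminus A$ is an initial or final segment of $T_Q$, there is a vertex $v\in Q$ with $I(v)=T_Q\setminus A$. Every edge of $Q$ is then oriented away from $v$. So the boundary of $Q$ consists of two directed paths from $v$ to $v^*$, and these read the two sides of a braid relation. The last statement follows by computing $w_A$ along a shortest path.
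\end{proof}

\begin{proposition}\label{tau}
Let $t\in T$, let $A=\{r\in T\mid r\prec t\}$ and let $A'=A\cup\{t\}$. There is an element $\tau_t\in\PB(W)$ such that, for all $w\in W$,
\[w_{A'}\,(w_A)^{-1}=\begin{cases}\tau_t & \text{if } t\in N(w),\\ 1 & \text{if } t\notin N(w).\end{cases}\]
If the ascending edge from $w$ to $ws$ crosses $t$, then $\tau_t=w_A\,\sigma_s^2\,(w_A)^{-1}$.
\end{proposition}
\begin{proof}
Put $f(w)=w_{A'}(w_A)^{-1}$. Along an edge which does not cross $t$, both $w_A$ and $w_{A'}$ are multiplied on the right by the same element, so $f$ is unchanged. Two elements whose inversion sets both contain $t$, or both omit $t$, are joined by a path of such edges. Hence $f$ takes the value $f(e)=1$ when $t\notin N(w)$, and a single value $\tau_t$ when $t\in N(w)$. If the ascending edge from $w$ to $ws$ crosses $t$, then $w_{A'}=w_A$ and
\[\tau_t=f(ws)=(w_A\sigma_s)(w_A\sigma_s^{-1})^{-1}.\qedhere\]
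\end{proof}

\begin{proposition}\label{product}
If $N(w)=\{r_1\prec\dots\prec r_k\}$, then
\[q(w)=\tau_{r_k}\cdots\tau_{r_2}\tau_{r_1}.\]
\end{proposition}
\begin{proof}
For $0\le j\le k$, let $g_j$ be the common value of $w_A$ on the initial sections $A$ with $A\cap N(w)=\{r_1,\dots,r_j\}$. Proposition~\ref{tau} gives $g_jg_{j-1}^{-1}=\tau_{r_j}$, so the product in the statement is $g_kg_0^{-1}$. Finally, $g_k=w_T=\sigma(w)$ and $g_0=w_\emptyset=\sigma(w^{-1})^{-1}$.
\end{proof}

The point of Proposition~\ref{product} is that the same elements $\tau_t$, taken in the same order, serve for every $w$. The set $N(w)$ need not be an initial section.

\section{The pure Artin group of a Coxeter group}
\label{presentation}
We begin with a presentation on many generators. It is the Reidemeister--Schreier presentation (compare \cite{Salvetti87} and \cite{Digne}) after a change of variables.

\begin{proposition}\label{schreier}
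The assignment $q_w\mapsto q(w)$ identifies $\PB(W)$ with the group which has generators $q_w$, for $w\in W$, and relations $q_e=1$ and
\begin{equation}\label{E-quad}
q_v\,q_u^{-1}\,q_{v^*}=q_{\hat u},
\end{equation}
for each polygon $Q$ and each $v\in Q$.
\end{proposition}
\begin{proof}
Let $X$ be the cover of the presentation complex of $B(W)$ with fundamental group $\PB(W)$. Its vertices are the elements of $W$. It has an edge from $w$ to $ws$, labelled $\sigma_s$, for each $w\in W$ and $s\in S$. For each polygon $Q$ and each $v\in Q$ it has a $2$-cell, bounded by the two directed paths of length $m$ from $v$ to $v^*$ in $Q$.

The ascending edges and the $2$-cells with $v=u$ form a copy of the Cayley graph with its polygons filled in. This subcomplex is simply connected and contains every vertex, so we may collapse it. We obtain a presentation of $\PB(W)$ with a generator $d(w,s)$ for each descending edge from $ws$ to $w$. By equation~(\ref{E-edge}), this generator represents
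\[\sigma(ws)\,\sigma_s\,\sigma(w)^{-1}=q(ws)\,q(w)^{-1}.\]

The $2$-cells with $v=\hat u$ say that the products of the generators down the two sides of a polygon are equal. Using simple connectivity again, these relations hold if and only if there are elements $q_w$ with $q_e=1$ and $d(w,s)=q_{ws}q_w^{-1}$, and the $q_w$ are then unique. So we may replace the $d(w,s)$, together with these relations, by the $q_w$ and the relation $q_e=1$. By induction on length, $q_w$ represents $q(w)$.

It remains to read the other $2$-cells. One path from $v$ to $v^*$ descends to $u$ and then ascends, and so reads $q_vq_u^{-1}$. The other ascends to $\hat u$ and then descends, and so reads $q_{\hat u}q_{v^*}^{-1}$. This is the relation~(\ref{E-quad}), which is trivial when $v$ is $u$ or $\hat u$.
\end{proof}

\begin{definition}
Let $F$ be the free group on symbols $x_t$, for $t\in T$. For a finite set $U=\{r_1\prec\dots\prec r_k\}$ of reflections, we write
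\[[U]=x_{r_k}\cdots x_{r_2}x_{r_1}\in F.\]
We write $I\prec J$ if every element of $I$ precedes every element of $J$.
\end{definition}

\begin{lemma}\label{free}
If $U$, $I$ and $J$ are disjoint finite subsets of $T$ and $I\prec J$, then
\[[U\cup J]\,[U]^{-1}\,[U\cup I]=[U\cup I\cup J]\quad\text{in } F.\]
\end{lemma}
\begin{proof}
Write $U=U_-\sqcup U_+$ with $U_-\cup I\prec U_+\cup J$. The left hand side is
\[[U_+\cup J]\,[U_-]\cdot[U_-]^{-1}[U_+]^{-1}\cdot[U_+]\,[U_-\cup I]=[U_+\cup J]\,[U_-\cup I].\qedhere\]
\end{proof}

The relations of $\PB(W)$ are obtained by interchanging $I$ and $J$ in this identity.

\begin{theorem}\label{general}
Let $(W,S)$ be a Coxeter system with a reflection order $\prec$. The assignment $x_t\mapsto\tau_t$ identifies $\PB(W)$ with the group which has generators $x_t$, for $t\in T$, and relations
\begin{equation}\label{E-relation}
[U\cup I]\,[U]^{-1}\,[U\cup J]=[U\cup I\cup J].
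\end{equation}
Here there is one relation for each polygon $Q$ and each decomposition $T_Q=I\sqcup J$ into non-empty sets with $I\prec J$, and $U$ is the inversion set of the shortest element of $Q$. The $\tau_t$ map to a basis of the abelianisation of $\PB(W)$, which is free abelian.
\end{theorem}
\begin{proof}
Let $G$ be the group so presented. Substitute $[N(w)]$ for $q_w$ in the relation~(\ref{E-quad}), and use equation~(\ref{E-polygon}). If $I(v)$ is an initial segment of $(T_Q,\prec)$ we obtain (\ref{E-relation}), or a trivial identity, and every relation~(\ref{E-relation}) arises in this way. If $I(v)$ is a final segment we obtain an instance of Lemma~\ref{free}. By Proposition~\ref{schreier}, there is therefore a homomorphism $\phi\colon\PB(W)\to G$ with $\phi(q(w))=[N(w)]$.

By Proposition~\ref{product}, the assignment $x_t\mapsto\tau_t$ sends $[N(w)]$ to $q(w)$. So it respects the relations~(\ref{E-relation}) and defines a homomorphism $\psi\colon G\to\PB(W)$. Since the $q(w)$ generate $\PB(W)$, the composite $\psi\phi$ is the identity.

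To see that $\phi$ is onto, we show by induction on $l_S(w)$ that $x_t$ lies in its image whenever $t\in N(w)$. If the ascending edge from $w$ to $ws$ crosses $t$, then $[N(ws)]=y\,x_t\,y'$, where $y$ and $y'$ are products of generators $x_r$ with $r\in N(w)$. The elements $y$, $y'$ and $[N(ws)]$ lie in the image, and hence so does $x_t$. Thus $\phi$ and $\psi$ are inverse isomorphisms.

The last statement holds because each relation~(\ref{E-relation}) becomes trivial when the generators commute.
\end{proof}

\begin{remark}
Let $T_Q=\{a_1\prec\dots\prec a_m\}$, let $U_j=\{r\in U\mid a_j\prec r\}$ and put $y_j=[U_j]\,x_{a_j}[U_j]^{-1}$. The $m-1$ relations attached to $Q$ say that $y_m\cdots y_1$ is equal to each of its cyclic rotations. They have the shape of Randell's relations (\cite{Randell}), with conjugating elements given by a formula.
\end{remark}

\section{The full twist}
\label{twist}
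From now on $W$ is finite. In this case the inverses in Theorem~\ref{general} can be removed.

\begin{theorem}\label{riffle}
Let $W$ be finite and let $\prec$ be a reflection order. The assignment $x_t\mapsto\tau_t$ identifies $\PB(W)$ with the group which has generators $x_t$, for $t\in T$, and relations
\begin{equation}\label{E-riffle}
[N(w)]\,[T\setminus N(w)]=[T]\qquad (w\in W).
\end{equation}
Both sides of each relation represent the full twist.
\end{theorem}
\begin{proof}
We first check that these relations hold in $\PB(W)$. Since $l_S(w)+l_S(ww_0)=l_S(w_0)$, we have $\sigma(w^{-1})\sigma(ww_0)=\Delta$ and $\sigma(w_0w^{-1})\sigma(w)=\Delta$. Hence
\[q(w)\,q(ww_0)=\sigma(w)\,\Delta\,\sigma(w_0w^{-1})=\sigma(w)\,\Delta^2\,\sigma(w)^{-1}=\Delta^2=q(w_0).\]
By Proposition~\ref{product} this is the relation~(\ref{E-riffle}).

It remains to derive each relation~(\ref{E-relation}) from the relations~(\ref{E-riffle}). Let $U$, $I$ and $J$ be as in Theorem~\ref{general}, and put $U'=T\setminus(U\cup I\cup J)$ and $D=[T]$. Lemma~\ref{free} gives
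\[[U'\cup J]\,[U']^{-1}\,[U'\cup I]=[U'\cup I\cup J].\]
The complements of the four sets appearing here are $U\cup I$, $U\cup I\cup J$, $U\cup J$ and $U$, respectively. Each of these is the inversion set of a vertex of $Q$. For an inversion set $V$, the relation~(\ref{E-riffle}) says that $[T\setminus V]=[V]^{-1}D$. Substituting, we obtain
\[[U\cup I]^{-1}D\cdot D^{-1}[U\cup I\cup J]\cdot[U\cup J]^{-1}D=[U]^{-1}D,\]
which rearranges to (\ref{E-relation}).
\end{proof}

\begin{proposition}\label{dual}
If $W$ is irreducible, $c$ is bipartite and $\prec$ is the Steinberg order, then $\tau_t=\delta_t^2$ for every $t\in T$.
\end{proposition}
\begin{proof}
Let $t=t_i$ and $w=s_1\cdots s_{i-1}$. The reflections which precede $t$ form the set $A=N(w)$, so $w_A=\sigma_1\cdots\sigma_{i-1}$. The edge from $w$ to $ws_i$ is ascending and crosses $t$. The result follows from Proposition~\ref{tau} and Lemma~\ref{atoms}.
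\end{proof}

\begin{theorem}\label{williams}
Let $W$ be a finite Coxeter group and let $c$ be the product of the elements of $S$ in any order. The shortest words in the elements $\delta_t^{\pm2}$ which represent the full twist are positive and contain each $\delta_t^2$ exactly once. The group $\PB(W)$ is presented by the generators $\delta_t^2$, for $t\in T$, and the relations which equate these words.
\end{theorem}
\begin{proof}
By Lemma~\ref{transport} we may assume that $c$ is bipartite in each irreducible factor of $W$. Let $\prec$ be the concatenation of the Steinberg orders of the factors. It comes from a reduced word for $w_0$, and $B(W)$ is the direct product of the Artin groups of the factors, so Proposition~\ref{dual} gives $\tau_t=\delta_t^2$ for all $t$.

By Theorem~\ref{general} the $\tau_t$ form a basis of the abelianisation, in which $\Delta^2$ is their sum. So a word for $\Delta^2$ has length at least $|T|$, with equality only if it is positive and contains each $\tau_t$ once. The word $[T]$ attains this bound.

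The relations in the statement hold in $\PB(W)$ by definition. They include the relations~(\ref{E-riffle}), which suffice by Theorem~\ref{riffle}.
\end{proof}

\section{Rank 2 and rank 3 examples}
\label{examples}
\begin{example}
Let $W$ be dihedral of order $2m$, and write $\tau_i$ for $\tau_{t_i}$. The inversion sets are the initial and final segments of $t_1\prec\dots\prec t_m$. A final segment gives a trivial relation in Theorem~\ref{riffle}, while an initial segment rotates the word $[T]$. Thus
\[\PB(W)=\langle\,\tau_1,\dots,\tau_m\mid \tau_k\cdots\tau_1\cdot\tau_m\cdots\tau_{k+1}=\tau_m\cdots\tau_1\ \text{ for } 1\le k<m\,\rangle.\]
When $m=3$ we have $\tau_1=\sigma_1^2$, $\tau_2=\sigma_1\sigma_2^2\sigma_1^{-1}=\sigma_2^{-1}\sigma_1^2\sigma_2$ and $\tau_3=\sigma_2^2$. The set $N(s_2s_1)=\{t_2,t_3\}$ is not an initial section, but $\tau_3\tau_2=\sigma_2\sigma_1^2\sigma_2=q(s_2s_1)$, as Proposition~\ref{product} predicts.
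\end{example}

\begin{example}
Let $W$ be the symmetric group on four letters and let $c=(12)(34)(23)$. The Steinberg order is
\[(12)\prec(34)\prec(14)\prec(24)\prec(13)\prec(23).\]
The transpositions $(14)$ and $(23)$ commute in $W$, but they are crossing chords for $c$. The corresponding relation in $\PB(W)$ is the one which is usually written with a conjugating element. Here it comes from the inversion sets $\{(12),(13)\}$ and $\{(12),(13),(14)\}$, which give
\[\tau_{13}\tau_{12}\cdot\tau_{23}\tau_{24}\tau_{14}\tau_{34}=\Delta^2=\tau_{13}\tau_{14}\tau_{12}\cdot\tau_{23}\tau_{24}\tau_{34}.\]
Cancelling, we see that $\tau_{14}$ commutes with $\tau_{12}\tau_{23}\tau_{24}$.
\end{example}

\section{Shellings}
\label{shellings}
In this section $W$ is finite and irreducible.

\begin{definition}
A total order $<$ on $T$ is \emph{twisting} if the product of the $\delta_t^2$, taken in decreasing order, is the full twist. It is \emph{shelling} if labelling each cover $y\lessdot_T z$ by $y^{-1}z$ gives an EL-labelling of $L$. This means that each interval of $L$ has a unique maximal chain with increasing labels, and that this chain is lexicographically first.
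\end{definition}

By Lemma~\ref{transport}, there is no loss in assuming that $c$ is bipartite. We do so, and we let $\prec$ be the Steinberg order, so that $\tau_t=\delta_t^2$.

\subsection{The algebra of the lattice}
Let $\alg$ be the free abelian group with basis $L$, and define the product of $y,z\in L$ in $\alg$ to be $yz$ if $y\le_T yz\le_T c$ and to be $0$ otherwise. This makes $\alg$ an associative ring. A product of reflections is non-zero in $\alg$ precisely when it is an $L$-word. In particular $t^2=0$ in $\alg$, and $1+t$ is a unit, for each $t\in T$.

For a total order $<$ and a subset $U\subseteq T$, let $E_<(U)\in\alg$ be the product of the elements $1+t$, for $t\in U$, taken in increasing order. We write $E(U)$ for $E_\prec(U)$. Let $Z\in\alg$ be the sum of the elements of $L$.

\begin{lemma}\label{criterion}
For any total order $<$ on $T$, each $z\in L$ has at least one increasing $L$-word. The order is shelling if and only if each $z\in L$ has exactly one, that is, if and only if $E_<(T)=Z$.
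\end{lemma}
\begin{proof}
The label sequences of the maximal chains of an interval $[y,yz]$ are the $L$-words for $z$. The lexicographically first of these begins with the least reflection $t$ below $z$. Its remaining letters also lie below $z$ and are different from $t$, so by induction it is increasing. Hence only uniqueness is in question. The coefficient of $z$ in $E_<(T)$ is the number of increasing $L$-words for $z$.
\end{proof}

Fix $t=t_i$. Let $\prec_t$ be the cyclic rotation of the Steinberg order which begins with $t$, and let
\[\Phi_t=\{\rho_j\mid i\le j\le|T|\}\cup\{-\rho_j\mid 1\le j<i\}.\]
This is the image of the set of positive roots under $s_1\cdots s_{i-1}$. It is therefore a positive system in which $\rho_i$ is simple, and $t$ permutes $\Phi_t\setminus\{\rho_i\}$.

In any rank two parabolic subgroup, $\prec_t$ lists the roots belonging to $\Phi_t$ in angular order. So the $\prec_t$-first and $\prec_t$-last reflections of the subgroup are its two simple reflections with respect to $\Phi_t$. It also follows from (L1) that an element of $L$ of length two has just one $\prec_t$-increasing $L$-word. This word consists of the first reflection below the element followed by the last.

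\begin{lemma}\label{wall}
Let $p$ be a vector orthogonal to $\rho_i$, and let $Y$ be the set of reflections whose root $\beta\in\Phi_t$ satisfies $\beta\cdot p>0$. Then $t$ commutes with $E_{\prec_t}(Y)$ in $\alg$.
\end{lemma}
\begin{proof}
For $X\subseteq Y$, let $\langle X\rangle\in\alg$ be the product of the elements of $X$ in $\prec_t$-increasing order, so that $E_{\prec_t}(Y)=\sum_X\langle X\rangle$. Since $t$ fixes $p$ and permutes $\Phi_t\setminus\{\rho_i\}$, conjugation by $t$ in $W$ is an involution $X\mapsto X'$ on the subsets of $Y$. It suffices to show that $t\langle X\rangle=\langle X'\rangle t$.

Suppose that $t\langle X\rangle\neq0$, where $X=\{r_1\prec_t\dots\prec_t r_k\}$, and let $r'_j$ be the conjugate of $r_j$ by $t$. Then $tr_1\cdots r_k$ and $r'_1\cdots r'_kt$ are $L$-words for the same element. Let $j<l$. The subword $r_jr_l$ is an increasing $L$-word, so $r_j$ and $r_l$ are the simple reflections, with respect to $\Phi_t$, of a rank two parabolic subgroup. By linear independence this subgroup does not contain $t$, so $t$ carries its roots in $\Phi_t$ to roots in $\Phi_t$. Hence $r'_j$ and $r'_l$ are the simple reflections of the conjugate subgroup. They are thus, in some order, the first and last reflections below the element $r'_jr'_l$ of $L$. If $r'_l$ is the first, then $r'_lr'_j$ is also an $L$-word for this element. We conclude that either $r'_j\prec_t r'_l$, or $r'_j$ and $r'_l$ commute.

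The word $r'_1\cdots r'_k$ can therefore be sorted by interchanging adjacent commuting letters, and so $\langle X'\rangle t=t\langle X\rangle$. If instead we start from the assumption that $\langle X'\rangle t\neq 0$, the same argument gives the same equality.
\end{proof}

\begin{proposition}\label{hom}
For each $w\in W$ we have $E(T\setminus N(w))\,E(N(w))=Z$. Consequently there is a homomorphism from $\PB(W)$ to the group of units of $\alg$ which takes $\delta_t^2$ to $(1+t)^{-1}$ for each $t\in T$.
\end{proposition}
\begin{proof}
For $w=e$ the identity is (L2). We show that its left hand side is unchanged along an ascending edge from $w$ to $ws$. Let this edge cross $t$, and put $V=N(w)$ and $C=T\setminus N(ws)$. Use the subscripts $-$ and $+$ for the parts of a set which precede and follow $t$ in the Steinberg order. The two products to be compared are
\[E(C_-)\,(1+t)\,E(C_+)\,E(V_-)\,E(V_+)\]
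and
\[E(C_-)\,E(C_+)\,E(V_-)\,(1+t)\,E(V_+).\]
Let $p$ be a point in the relative interior of the common facet of the chambers corresponding to $w$ and $ws$. It lies on the wall of $t$, it is negative on the positive roots of the reflections in $V$, and it is positive on the positive roots of those in $C$. So the set $Y$ of Lemma~\ref{wall} is $C_+\cup V_-$, and $E_{\prec_t}(Y)=E(C_+)E(V_-)$. By that lemma, the two products are equal.

The assignment $x_t\mapsto(1+t)^{-1}$ takes $[U]$ to $E(U)^{-1}$. It therefore respects the relations~(\ref{E-riffle}), and Theorem~\ref{riffle} provides the homomorphism.
\end{proof}

\begin{theorem}\label{shelling}
Every twisting order is shelling.
\end{theorem}
\begin{proof}
If $<$ is twisting, then the homomorphism of Proposition~\ref{hom} takes $\Delta^2$ to $E_<(T)^{-1}$. It also takes $\Delta^2$ to $E(T)^{-1}=Z^{-1}$. Now apply Lemma~\ref{criterion}.
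\end{proof}

\subsection{The converse}
The full twist constrains every rank two parabolic subgroup, including those which the lattice does not see.

\begin{lemma}\label{cyclic}
Let $a\prec b\prec d$ be reflections in a rank two parabolic subgroup of $W$. In any twisting order they occur in the order $a,b,d$ or in a cyclic rotation of it.
\end{lemma}
\begin{proof}
Let $H=\langle x_a,x_b,x_d\mid x_dx_bx_a=1\rangle$, which is free on $x_a$ and $x_b$. Map $F$ to $H$ by killing the other generators. Each $N(w)$ meets $\{a,b,d\}$ in an initial or a final segment, so both sides of (\ref{E-riffle}) map to cyclic rotations of $x_dx_bx_a$. By Theorem~\ref{riffle} we obtain a homomorphism $\PB(W)\to H$ which kills $\Delta^2$. If $a$, $b$ and $d$ occurred in the opposite cyclic order, then the decreasing product would map to a conjugate of $x_ax_bx_d=x_ax_bx_a^{-1}x_b^{-1}\neq1$.
\end{proof}

\begin{example}\label{D4}
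Let $W$ be of type $D_4$, with $\alpha_4$ at the central node, so that $c=s_1s_2s_3s_4$ is bipartite. Put $\gamma=\alpha_1+\alpha_2+\alpha_3$. For $j=1,2,3$ we have
\begin{align*}
\rho_j&=\alpha_j, & \rho_{4+j}&=\alpha_4+\gamma-\alpha_j, & \rho_{8+j}&=\alpha_4+\alpha_j,\\
\rho_4&=\alpha_4+\gamma, & \rho_8&=2\alpha_4+\gamma, & \rho_{12}&=\alpha_4 .
\end{align*}
We denote $t_i$ simply by $i$. Conjugation by $c$ adds $4$ to these labels, modulo $12$. The numbers of elements of $L$ of lengths $0,1,2,3,4$ are $1,12,24,12,1$ (\cite{AR}). We claim that the order
\begin{equation}\label{E-exotic}
1<4<6<11<9<12<2<7<5<8<10<3
\end{equation}
is shelling.

For distinct $j,l\in\{1,2,3\}$, the elements $s_js_l$, $s_js_4$ and $s_j(s_ls_4s_l)$ lie in $L$. Together with their conjugates by powers of $c$, they account for all $24$ elements of length two. Nine of these are products of two commuting reflections from one of the sets $\{1,2,3\}$, $\{5,6,7\}$ and $\{9,10,11\}$. Each of the other fifteen has three reflections below it. Listed in the order~(\ref{E-exotic}), these triples are
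\[\begin{array}{ccccc}
(1,4,5), & (4,6,2), & (4,7,3), & (9,5,8), & (6,8,10),\\
(11,7,8), & (1,9,12), & (12,2,10), & (11,12,3), & (1,6,11),\\
(1,7,10), & (11,2,5), & (9,2,7), & (5,10,3), & (6,9,3).
\end{array}\]
Each triple is a cyclic rotation of its Steinberg order. So, by (L1), each element of length two has exactly one increasing $L$-word, formed by the first and last reflections below it.

Let $\Gamma$ be the graph on $T$ whose $24$ edges are these words. Its adjacency lists are as follows.
\[\begin{array}{rlrlrl}
1:&2,3,5,10,11,12\quad & 5:&1,3,6,7,11\quad & 9:&7,8,10,11\\
2:&1,3,4 & 6:&3,5,7,10 & 10:&1,6,9,11,12\\
3:&1,2,4,5,6,11 & 7:&5,6,9 & 11:&1,3,5,8,9,10\\
4:&2,3 & 8:&9,11 & 12:&1,10
\end{array}\]
The triangles of $\Gamma$ are
\[\begin{array}{cccc}
\{1,2,3\}, & \{1,3,5\}, & \{1,3,11\}, & \{1,5,11\},\\
\{1,10,11\}, & \{1,10,12\}, & \{2,3,4\}, & \{3,5,6\},\\
\{3,5,11\}, & \{5,6,7\}, & \{8,9,11\}, & \{9,10,11\},
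\end{array}\]
and its only clique of size four is $\{1,3,5,11\}$. An increasing $L$-word is determined by its set of letters, and these form a clique in $\Gamma$. So there are at most $12$ increasing $L$-words of length three and at most one of length four. Since each element of $L$ has at least one, Lemma~\ref{criterion} shows that the order~(\ref{E-exotic}) is shelling.

On the other hand $\rho_4+\rho_{12}=\rho_8$, so the reflections $4$, $8$ and $12$ lie in a rank two parabolic subgroup. They occur in (\ref{E-exotic}) in the order $4,12,8$. By Lemma~\ref{cyclic}, the order~(\ref{E-exotic}) is not twisting. Neither is its reverse, because of the triple $(1,4,5)$.
\end{example}

\begin{theorem}\label{converse}
If $W$ is of type $D_n$ with $n\ge4$, $E_6$, $E_7$ or $E_8$, then there is a shelling order on $T$ which is not twisting.
\end{theorem}
\begin{proof}
Choose $J\subseteq S$ generating a subgroup of type $D_4$, and let $T_J$ be its set of reflections. The element $c_J$ is conjugate in $\langle J\rangle$ to the Coxeter element of Example~\ref{D4}. Conjugating the Steinberg order of that example and the order~(\ref{E-exotic}), we obtain two orders, $<_1$ and $<_2$, on $T_J$. Both are shelling for $c_J$, and they give opposite cyclic orders to the three reflections of some rank two parabolic subgroup. By (L2), (L3) and Lemma~\ref{criterion}, each of $E_{<_1}(T_J)$, $E_{<_2}(T_J)$ and $E(T_J)$ is the sum of the elements below $c_J$.

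Extend $<_i$ to $T$ by placing the elements of $T\setminus T_J$ first, in the Steinberg order. Since $T_J$ is the inversion set of the longest element of $\langle J\rangle$, Proposition~\ref{hom} gives
\[E_{<_i}(T)=E(T\setminus T_J)\,E(T_J)=Z.\]
So both extensions are shelling. By Lemma~\ref{cyclic}, at most one of them is twisting.
\end{proof}

\begin{remark}\label{open}
Lemma~\ref{cyclic} suggests a replacement for the characterisation proposed in \cite{DSBW}: an order should be twisting if and only if its restriction to every rank two parabolic subgroup, crossing or not, is a cyclic rotation of the Steinberg order. We have proved that this condition is necessary. We do not know whether it is sufficient.
\end{remark}

\end{document}
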